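\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}

\title{On the adelic Galois images of elliptic curves over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

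\begin{document}

\begin{abstract}
Let $E$ be a non-CM elliptic curve over a fixed number field $K$, with stable Faltings height $h$. We show that the product of the indices of its $\ell$-adic Galois images is $O_K(h^{2+o(1)})$, and that the index of its adelic image is $O_K(h^{5/2+o(1)})$. Under the GRH, the adelic exponent also drops to $2+o(1)$. Bounds of this strength were previously known only for $K=\Q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Serre, the Galois action on the torsion of a non-CM elliptic curve over a number field $K$ has image of finite index in $\GL_2(\Zh)$. Serre's uniformity question asks whether this index is bounded in terms of $K$ alone. The question is open even over $\Q$, and one seeks bounds which grow as slowly as possible with the height of the curve.

Over $\Q$, the index is now known to be at most essentially quadratic in the height \cite{Fu,BFL}. The proof uses the determination of the rational points on many modular curves, together with explicit $\ell$-adic Hodge theory over $\Q_\ell$. Over a general number field, the smallest published exponent known to us is $12395$ \cite{Lo}.

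We prove the essentially quadratic bound over every number field for the product of the $\ell$-adic indices, and obtain the exponent $5/2$ for the adelic index (see Theorem~\ref{thmA}). Under the GRH, the adelic bound is essentially quadratic too (see Theorem~\ref{thmB}).

\subsection*{Main results}
For a field $F$, write $G_F$ for its absolute Galois group. Let $E$ be an elliptic curve over a number field $K$, with $\mathrm{End}(E_{\overline K})=\Z$. Let
\[
\rho=\prod_\ell\rho_\ell:G_K\to\GL_2(\Zh)
\]
be the representation on its Tate module. Put $G=\rho(G_K)$ and $G_\ell=\rho_\ell(G_K)$. Let $h(E)$ be the stable Faltings height, and set
\[
H=\max\{16,h(E)\}.
\]

\begin{thm}\label{thmA}
For every number field $K$ there is a constant $c$ such that every non-CM elliptic curve over $K$ satisfies
\begin{enumerate}
\item[(1)] $\displaystyle\prod_\ell[\GL_2(\Z_\ell):G_\ell]\le c\,H^{2+c/\log\log H}$,
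\item[(2)] $[\GL_2(\Zh):G]\le c\,H^{5/2+c/\log\log H}$.
\end{enumerate}
\end{thm}

The gap between the two exponents comes from one kind of entanglement between division fields, which we cannot rule out unconditionally. It disappears under the generalized Riemann hypothesis (GRH).

\begin{thm}\label{thmB}
Assume the GRH for the zeta functions in Remark~\ref{rmk:const}. For every number field $K$ there is a constant $c$ such that every non-CM elliptic curve over $K$ satisfies
\[
[\GL_2(\Zh):G]\le c\,H^{2+c/\log\log H}.
\]
\end{thm}

Reducing modulo $N$ gives the following.

\begin{cor}
For every $\varepsilon>0$ and $N\ge1$, we have
\[
[K(E[N]):K]\gg_{K,\varepsilon}H^{-5/2-\varepsilon}\,|\GL_2(\Z/N\Z)|.
\]
One may replace $5/2$ by $2$ if $N$ is a prime power, or under the GRH.
\end{cor}

\begin{remark}\label{rmk:const}
The GRH is needed only for the Dedekind zeta functions of $\widetilde K(\sqrt{\pm\ell})$, where $\widetilde K$ is the Galois closure of $K$ and $\ell$ is prime. Our constants depend on $K$ itself, while those of \cite{Lo} are explicit and depend only on $[K:\Q]$. The leading constant is ineffective, because we use Theorem~\ref{thm:known}(2) at finitely many small primes. Every other step is effective.
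\end{remark}

\subsection*{About the proof}
The period theorem bounds the index in $M_2(\Zh)$ of the \emph{algebra} spanned by $G$, quadratically in $H$ (cf.\ Proposition~\ref{prop:lattice}). The task is to pass from the algebra to the group with almost no loss. Suppose that the algebra $R$ at a prime $\ell$ has index $\ell^m$. Commutators then supply a subgroup of $\SL_2(\Z_\ell)$ of index about $\ell^{2m}$, which would lead to the exponent $4$.

The missing factor is measured by the Galois character with values in the largest commutative quotient of $R$. The key observation is that $R$ is itself the Tate module of an abelian surface isogenous to $E^2$. At a place of good reduction, this character is therefore finite flat modulo the full power $\ell^m$. For a non-split Cartan image modulo $\ell^a$ we have $m=2a$, so this gives information modulo $\ell^{2a}$. Flatness determines the character on inertia, or forces its image to be large (cf.\ Proposition~\ref{prop:flat}). In the Borel case we combine this with class field theory and the Frobenius eigenvalues at one fixed place.

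There remain the Borel primes whose two diagonal characters agree up to sign. At these primes $R$ is built from a ramified quadratic order, and we use Fontaine's ramification bound. Such a prime can cost one further factor $\ell$ in the adelic index, but only if $\ell$ divides $p\pm1$ for a prime $p$ of Cartan type. This accounts for the exponent $5/2$.

\subsection*{The prior work and prospects}
Masser--W\"ustholz \cite{MW} first bounded the non-surjective primes polynomially in the height. Polynomial bounds for the adelic index are due to Zywina \cite{Zy} over $\Q$ and to Lombardo \cite{Lo} in general. Over $\Q$, Furio \cite{Fu} reached the exponent $3+o(1)$, and Bisatt--Furio--Lombardo \cite{BFL} lowered it to $2+o(1)$, with explicit constants. The last step consists in excluding a group of level $\ell^2$. Our argument excludes it for large $\ell$ over any number field (cf.\ Remark~\ref{rmk:ns}).

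Several ingredients are adapted from earlier work. The application of the period theorem to a surface isogenous to $E^2$ follows \cite{MW,GR,LF,Fu}. The study of isogeny characters goes back to Mazur \cite{Ma} and Momose \cite{Mo}. Our degenerate primes are akin to Momose's primes of type~2, and we use the GRH as in \cite{Mo,LV}. The group theory is an elementary instance of ideas of Pink \cite{Pi} and of the reducibility ideal of \cite{BC}.

We do not resolve Serre's uniformity question. An exponent below $2$ would require a sublinear bound in $H$ for the non-split Cartan primes, which the period theorem does not provide. It would already be interesting to remove the GRH from Theorem~\ref{thmB}.

\subsection*{Plan}
Section~\ref{s:back} collects the arithmetic input, global and local. Section~\ref{s:grp} compares open subgroups of $\GL_2(\Z_\ell)$ with the algebras they span. The two are combined in section~\ref{s:main}.

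\section{Backdrop}\label{s:back}

Write $\overline G_\ell$ for the reduction of $G_\ell$ modulo $\ell$, and $\chi=\det\rho_\ell$ for the cyclotomic character. Let $\Z_{\ell^2}$ be the unramified quadratic extension of $\Z_\ell$. Subgroups of profinite groups are closed, and generation is topological. We put $[x,y]=xyx^{-1}y^{-1}$ and denote the commutator subgroup of $\Gamma$ by $\Gamma'$. Implied constants depend only on $K$.

\subsection{Galois representations}

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(1)] (Serre) The group $G$ is open. If $\ell\ge7$ and $\overline G_\ell\supseteq\SL_2(\F_\ell)$, then $G$ contains $\SL_2(\Z_\ell)\times\prod_{p\ne\ell}\{1\}$.
\item[(2)] (Arai \cite{Ar}) The index $[\GL_2(\Z_\ell):G_\ell]$ is bounded in terms of $K$ and $\ell$.
\item[(3)] (Merel \cite{Me}) The order of a rational torsion point on an elliptic curve over a number field is bounded in terms of the degree of the field.
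\end{enumerate}
\end{thm}

Openness is proved in \cite{S2}. The rest of (1) is the argument of \cite[IV, \S3.4]{S1}: the group $\mathrm{PSL}_2(\F_\ell)$ is not a subquotient of $\GL_2(\Z_p)$ for $p\neq\ell$, and no proper subgroup of $\SL_2(\Z_\ell)$ surjects onto $\SL_2(\F_\ell)$.

The next statement follows from \cite[\S2]{ST} in the potentially good case, and from the Tate curve otherwise.

\begin{thm}\label{thm:ST}
Let $w\nmid\ell$ be a finite place of $K$, of norm $q$, with inertia group $I_w$.
\begin{enumerate}
\item[(1)] A subgroup of $\rho_\ell(I_w)$ of index dividing $24$ consists of unipotent elements. Over any extension of $K_w$ where $E$ is semistable, all of inertia acts unipotently.
\item[(2)] Every arithmetic Frobenius element at $w$ has characteristic polynomial $X^2-tX+q$ with $t\in\Z$, and either $|t|\le2\sqrt q$ or $t=\pm(q+1)$.
\end{enumerate}
\end{thm}

\subsection{Periods and stable lattices}
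We use the following case of the period theorem of Gaudron--R\'emond \cite[Th\'eor\`eme~1.2]{GR}.

\begin{thm}\label{thm:GR}
Let $(B,\mathcal L)$ be a polarised abelian surface over a number field $F\subset\C$ of degree $D$. Let $\omega$ be a period of $B(\C)$ which is tangent to no proper abelian subvariety. Then
\[
(\deg_{\mathcal L}B)^{1/2}\ll D\,\|\omega\|_{\mathcal L}^2\,\max\{1,h(B),\log\deg_{\mathcal L}B\},
\]
where the norm is given by the Riemann form and the implied constant is absolute.
\end{thm}

\begin{prop}\label{prop:lattice}
Let $F/K$ be finite and $D=[F:\Q]$. Let $\Lambda\subseteq M_2(\Zh)$ be an open additive subgroup which contains $1$ and is stable under left multiplication by $\rho(G_F)$. Then
\[
[M_2(\Zh):\Lambda]\ll D^2(H+\log D)^2.
\]
\end{prop}

\begin{proof}
Let $A$ be the index. Embed $F$ in $\C$ and write $E(\C)=\C/(\Z+\Z\tau)$, with $\tau$ in the standard fundamental domain. The Weil height of $j(E)$ is $O(H)$ \cite{Si}, so $|\tau|\ll H$. After conjugating, we may compute $\rho$ in the basis $(1,\tau)$. The Tate module of $E^2$ is then $M_2(\Zh)$, with Galois acting by left multiplication, and the period $\omega=(1,\tau)$ is the identity matrix.

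Thus $\Lambda$ is the Tate module of a surface $B$ with an $F$-isogeny $B\to E^2$ of degree $A$, and $\omega$ is a period of $B$. As $E$ has no CM, every elliptic curve in $E^2$ has a tangent line of rational or infinite slope. So $\omega$ is tangent to none of them.

Put $n=\lceil|\tau|^2\rceil$. Polarise $E^2$ by $n$ times the principal polarisation on the first factor and the principal polarisation on the second. Its pull-back $\mathcal L$ to $B$ satisfies
\[
\deg_{\mathcal L}B=2nA,\qquad \|\omega\|_{\mathcal L}^2=\frac{n+|\tau|^2}{\operatorname{Im}\tau}\le4\sqrt n.
\]
Moreover $h(B)\le2h(E)+\frac12\log A$. Theorem~\ref{thm:GR} gives $\sqrt A\ll D(H+\log A)$, and hence $\sqrt A\ll D(H+\log D)$.
\end{proof}

\subsection{Inertia above $\ell$}\label{ss:inertia}
In this subsection $\ell>100$, and $L/\Q_\ell$ is a finite extension with ramification index $12$. We suppose that $E$ is defined over $L$, with good or split multiplicative reduction. Let $I\subset G_L$ be the inertia group, and normalise valuations by $\mathrm{val}(\ell)=1$. Note that $\chi(I)$ contains all twelfth powers in $\Z_\ell^\times$.

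\begin{lm}[cf.\ {\cite[\S1]{S2}}]\label{lm:tame}
If wild inertia acts trivially on $E[\ell]$, then the image of $I$ in $\mathrm{PGL}_2(\F_\ell)$ is cyclic of order at least $(\ell-1)/12$.
\end{lm}

\begin{proof}
The action is tame, so its image is cyclic. In the ordinary and multiplicative cases the eigenvalues are $\chi$ and $1$, and the claim follows.

In the supersingular case, consider the Newton polygon of $[\ell]$ on the formal group. If it has two finite slopes, some $\ell$-torsion point has valuation $k/(12(\ell^2-\ell))$ with $1\le k\le11$. This would force wild ramification. So the non-zero points have valuation $1/(\ell^2-1)$, and the image of $I$ in $\GL_2(\F_\ell)$ has order at least $(\ell^2-1)/12$. It contains at most $\ell-1$ scalars.
\end{proof}

Let $R\subseteq M_2(\Z_\ell)$ be an open subring containing $\rho_\ell(G_L)$. Under left multiplication, it is the Tate module of an abelian surface $B_R$ isogenous to $E^2$ over $L$. If $E$ has good reduction, so does $B_R$.

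\begin{prop}\label{prop:flat}
Let $O$ be $\Z_\ell$ or $\Z_{\ell^2}$, and let $\psi:R\to O/\ell^m$ be a surjective ring homomorphism, with $m\geq 1$. Regard $\psi$ as a character of $G_L$ through $\rho_\ell$.
\begin{enumerate}
\item[(1)] If $O=\Z_\ell$ and $m=1$, then $\psi^{12}=\chi^a$ on $I$ for an integer $0\le a\le12$.
\item[(2)] If $O=\Z_\ell$ and $m\ge2$, then $\psi|_I\in\{1,\chi\}$.
\item[(3)] If $O=\Z_{\ell^2}$ and $m\ge2$, then either $\psi|_I\in\{1,\chi\}$, or $\psi(I)$ has index at most $12$ in $(O/\ell^m)^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
In the multiplicative case, $(\rho_\ell(\sigma)-\chi(\sigma))(\rho_\ell(\tau)-1)=0$ for all $\sigma,\tau\in I$. The same identity holds with $\psi$ in place of $\rho_\ell$. If $\chi(\sigma_0)\not\equiv1\pmod\ell$, one of $\psi(\sigma_0)-\chi(\sigma_0)$ and $\psi(\sigma_0)-1$ is a unit. Hence $\psi|_I\in\{1,\chi\}$.

Suppose that the reduction is good. The Galois module $O/\ell^m$ is a quotient of $B_R[\ell^m]$, so it extends to a finite flat group scheme $\cG$ over $\cO_L$. In case (1), \cite[Corollaire~3.4.4]{Ra} gives $\psi|_I=\theta^a$ with $0\le a\le12$, where $\theta$ is the fundamental character of level one. Since $\chi\equiv\theta^{12}$, this proves (1).

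Let $m\ge2$. As $12<\ell-1$, homomorphisms of generic fibres extend uniquely, with flat kernels and cokernels \cite[Corollaire~3.3.6]{Ra}. So $O$ acts on $\cG$, each $\cG[\ell^k]$ is flat, and $\cG[\ell^k]/\cG[\ell^{k-1}]\cong\cG[\ell]$ for $1\le k\le m$.

For a finite flat group scheme $\mathcal H$ of order $\ell^k$, let $\delta(\mathcal H)$ be $1/12$ of the length of its cotangent module $\omega_{\mathcal H}$. This is additive in exact sequences, it vanishes exactly on \'etale groups, and $\delta(\mathcal H)+\delta(\mathcal H^\vee)=k$ (see \cite{Fa}). Write $\omega_\cG=\bigoplus_{i=1}^r\cO_L/b_i$ with $\mathrm{val}(b_i)>0$. Since $\omega_{\cG[\ell^k]}=\omega_\cG/\ell^k$, the equality $\delta(\cG[\ell^2])=2\delta(\cG[\ell])$ reads
\[
\sum_i\min\{\mathrm{val}(b_i),2\}=2\sum_i\min\{\mathrm{val}(b_i),1\}.
\]
This forces $\mathrm{val}(b_i)\ge2$ for every $i$. Therefore $\delta(\cG[\ell])=r$, and $0\le r\le[O:\Z_\ell]$. If $r=0$, then $\cG$ is \'etale and $\psi|_I=1$. If $r=[O:\Z_\ell]$, then $\cG^\vee$ is \'etale and $\psi|_I=\chi$. This proves (2).

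There remains $O=\Z_{\ell^2}$ and $r=1$. Every non-zero $O$-stable quotient of $\cG$ has $\delta>0$, so $\cG$ is connected. By Nakayama's lemma its ring is $\cO_L[x]$, where $x$ generates the augmentation ideal. Then $\cG[\ell^k]$ is cut out by $\prod_P(x-x(P))$, the product being over its geometric points. Differentiating at $0$ gives
\[
k=\delta(\cG[\ell^k])=\sum_{0\ne P\in\cG[\ell^k]}\mathrm{val}(x(P)).
\]
Hence the sum of $\mathrm{val}(x(P))$ over the points of exact order $\ell^m$ is $1$. These points are permuted simply transitively by $(O/\ell^m)^\times$, acting by automorphisms of $\cG$. So each has valuation $1/|(O/\ell^m)^\times|$. The field $L(P)$ has ramification index $12|\psi(I)|$ over $\Q_\ell$, and therefore $12|\psi(I)|\ge|(O/\ell^m)^\times|$.
\end{proof}

\begin{lm}\label{lm:Fontaine}
If $E$ has good reduction, there is $\tau$ in wild inertia such that $\rho_\ell(\tau)\in1+\ell R$ and $\chi(\tau)$ generates $1+\ell\Z_\ell$.
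\end{lm}

\begin{proof}
Apply Fontaine's bound \cite[Th\'eor\`eme~A]{Fo} to $B_R[\ell]=R/\ell R$. In the usual upper numbering, it says that $G_L^u$ acts trivially for $u>12\bigl(1+\frac1{\ell-1}\bigr)-1$. This includes $u=12$. By local class field theory, $\chi(G_L^{12})=N_{L/\Q_\ell}(1+\ell\cO_L)$. This equals $1+\ell\Z_\ell$, because $L/\Q_\ell$ is tame.
\end{proof}

\section{Results on $\ell$-adic matrix groups}\label{s:grp}

Let $\ell\ge5$ and $M=M_2(\Z_\ell)$. For $\Gamma\subseteq\GL_2(\Z_\ell)$, let $\Z_\ell[\Gamma]$ denote the subalgebra of $M$ which it spans.

\subsection{A generation criterion}

\begin{lm}\label{lm:gen}
Let $\fa\subset M$ be an open additive subgroup with $\fa^2\subseteq\fa$, $\fa^3\subseteq\ell\fa$ and $\ell^m\in\fa^2$, where $m\ge1$. Put $U(\fa)=(1+\fa)\cap\SL_2(\Z_\ell)$. Suppose that $1+x,1+y\in U(\fa)$ satisfy
\[
\fa=\Z_\ell x+\Z_\ell y+\fa^2,\qquad \fa^2\subseteq\Z_\ell\ell^m+\Z_\ell(xy-yx)+\ell\fa.
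\]
Then they generate $U(\fa)$, and $[\SL_2(\Z_\ell):U(\fa)]\le\ell^{-m}[M:\fa]$.
\end{lm}

\begin{proof}
Let $\Gamma$ be generated by $1+x$, $1+y$ and $1+\ell^m$. We have $[1+x,1+y]\equiv1+xy-yx$ modulo $\ell\fa$. The filtration $\fa\supseteq\fa^2+\ell\fa\supseteq\ell\fa$ then shows that $\Gamma$ surjects onto $(1+\fa)/(1+\ell\fa)$. Since $\fa^5\subseteq\ell^2\fa$, the binomial formula gives
\begin{align*}
(1+z)^\ell&\equiv1+\ell(z-z^2/2)\pmod{\ell^2\fa}&&(z\in\fa),\\
(1+z)^\ell&\equiv1+\ell z\pmod{\ell^{k+2}\fa}&&(z\in\ell^k\fa,\ k\ge1).
\end{align*}
The map $z\mapsto z-z^2/2$ is a bijection of $\fa/\ell\fa$. By induction, $\Gamma$ meets every class of $(1+\ell^k\fa)/(1+\ell^{k+1}\fa)$, and so $\Gamma=1+\fa$.

The scalar group $1+\ell^m\Z_\ell$ is central, and the determinant is an automorphism of it. Hence $1+x$ and $1+y$ generate $U(\fa)$, and $\det(1+\fa)=1+\ell^m\Z_\ell$. Comparing Haar measures, the index of $U(\fa)$ is $(1-\ell^{-2})\ell^{-m}[M:\fa]$.
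\end{proof}

\subsection{Unramified tori}

\begin{prop}\label{prop:unr}
Let $\Gamma\subset\GL_2(\Z_\ell)$ be open. Suppose that its reduction lies in a Borel or a Cartan subgroup, and contains an element whose eigenvalues have ratio other than $\pm1$. Put $R=\Z_\ell[\Gamma]$ and $[M:R]=\ell^m$. Let $\fa$ be the two-sided ideal of $R$ generated by all $xy-yx$.
\begin{enumerate}
\item[(1)] We have $m\ge1$. If the reduction lies in a Cartan subgroup, then $m\ge2$.
\item[(2)] We have $R/\fa\cong C/\ell^m$, where $C=\Z_\ell\times\Z_\ell$ if the reduction is reducible, and $C=\Z_{\ell^2}$ otherwise. The projection $\psi:R\to C/\ell^m$ carries trace and determinant to trace and norm.
\item[(3)] The elements $[x^2,y^2]$ with $x,y\in\Gamma$ generate $U(\fa)$, which has index at most $\ell^{2m}$ in $\SL_2(\Z_\ell)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $g\in\Gamma$ of finite order prime to $\ell$ whose eigenvalue ratio is not $\pm1$. Put $C=\Z_\ell[g]$, an \'etale quadratic algebra, with conjugation $c\mapsto\bar c$. Then $M=C\oplus C^\perp$, where $yc=\bar cy$ for $y\in C^\perp$. So $R=C\oplus\fm$ for an open $C$-submodule $\fm\subseteq C^\perp$.

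Over $\Z_{\ell^2}$, we may take $C$ to be diagonal and $\fm$ to be spanned by $\ell^ae_{12}$ and $\ell^be_{21}$, with $a+b=m$. Here $m\ge1$, and $a,b\ge1$ in the Cartan case. This description gives
\[
\fm^2=\ell^mC,\qquad \fa=\ell^mC\oplus\fm,\qquad \fa^2=\ell^mR,\qquad \fa^3=\ell^m\fa,
\]
as well as (1) and (2). It also shows that, for any basis $x,y$ of $\fm$, the elements $\ell^m$ and $xy-yx$ span $\ell^mC$.

Let $P=\Gamma\cap(1+\ell C+\fm)$. This is a normal pro-$\ell$ subgroup, and $\Gamma/P$ is abelian of order prime to $\ell$. By Hall's theorem, $P$ has a complement containing $g$. This complement is abelian, so it lies in $C$. Consequently the $\fm$-components of the elements of $P$ generate $\fm$ as a $C$-module.

Taking the $\fm$-component defines a homomorphism $o:P\to\fm/\ell\fm$. Conjugation by $g$ multiplies $o$ by $g/\bar g$, and $\F_\ell[g/\bar g]=C/\ell$. So $o(P)$ is a $C$-submodule, and $o$ is surjective. For $p\in P$ we have $[g^2,p]\in U(\fa)$ and
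\[
o([g^2,p])=\bigl((g/\bar g)^2-1\bigr)\,o(p),
\]
where the first factor is a unit. Hence two such commutators have $\fm$-components forming a basis of $\fm$. By Lemma~\ref{lm:gen} they generate $U(\fa)$. Every element of $P$ is a square, all commutators of $\Gamma$ lie in $U(\fa)$, and $[M:\fa]=\ell^{3m}$. This proves (3).
\end{proof}

\subsection{Ramified tori}
Let $\cI\subset M$ be the ring of matrices which are upper triangular modulo $\ell$, and let $\fP$ be its radical. Let $\epsilon:\cI^\times\to\F_\ell^\times$ be the ratio of the diagonal entries. Define homomorphisms $b,c:1+\fP\to\F_\ell$ by
\[
b(x)=x_{12}\bmod\ell,\qquad c(x)=x_{21}/\ell\bmod\ell.
\]

\begin{prop}\label{prop:ram}
Let $\Gamma\subset\cI^\times$ be open with $\epsilon(\Gamma)=\{\pm1\}$. Put $P=\Gamma\cap(1+\fP)$ and $R=\Z_\ell[\Gamma\cap\ker\epsilon]$. Let $s\in\Gamma$ have finite order prime to $\ell$, with $\epsilon(s)=-1$. Let $g_0\in P$ satisfy $b(g_0)c(g_0)\ne0$, and put $g=[s,g_0]$.

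Then $[M:R]=\ell^{n+1}$ for some $n\ge1$. Moreover, there is a non-zero homomorphism $\kappa:P\to\F_\ell$, trivial on $P\cap(1+\ell R)$, with the following properties.
\begin{enumerate}
\item[(1)] Let $\kappa(p)\ne0$. Then $g$ and $[g,p]$ generate a subgroup of $\SL_2(\Z_\ell)$ of index at most $\ell^{n+2}$. If $\det p=1$, then $g$ and $p$ generate one of index at most $\ell^{n+1}$.
\item[(2)] We have $\kappa(sps^{-1})=(-1)^n\kappa(p)$.
\item[(3)] If $n$ is even, then $\kappa$ extends to $\Gamma$ and vanishes on unipotent elements.
\end{enumerate}
\end{prop}

\begin{proof}
An element of $\ker\epsilon$ of finite order prime to $\ell$ is scalar. Hence $s^2$ is scalar, and $\Gamma\cap\ker\epsilon=Z\times P$ for a finite scalar group $Z$. It follows that $sgs^{-1}=g^{-1}$ and $R=\Z_\ell[P]$.

We have $b(g)=-2b(g_0)$ and $c(g)=-2c(g_0)$. So $\det(g-1)=2-\tr g$ has valuation one. Put $\pi=g-g^{-1}$. Then $\pi^2=(\tr g)^2-4$, and $C=\Z_\ell[g]=\Z_\ell[\pi]$ is a ramified quadratic extension of $\Z_\ell$. Both $\pi$ and $g-1$ are uniformisers, $s\pi=-\pi s$, and $\pi\cI=\fP$. Since $1$ and $s$ span $\cI/\fP$, Nakayama's lemma gives $\cI=C\oplus Cs$. As $C\subset R\subseteq\Z_\ell+\fP$, we obtain
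\[
R=C\oplus\pi^nCs,\qquad [M:R]=\ell^{n+1},\qquad n\ge1.
\]

For $k\ge1$ put $\fr_k=\pi C\oplus\pi^kCs$. Then
\[
\fr_k^2=\ell C\oplus\pi^{k+1}Cs,\qquad\fr_k^3=\ell\fr_k,\qquad[M:\fr_k]=\ell^{k+2}.
\]
The $\F_\ell$-space $\fr_k/\fr_k^2$ has basis $\pi,\pi^ks$, whose Lie bracket is $2\pi^{k+1}s$. So Lemma~\ref{lm:gen} applies with $m=1$: any two elements of $U(\fr_k)$ whose classes span $\fr_k/\fr_k^2$ generate a subgroup of index at most $\ell^{k+1}$ in $\SL_2(\Z_\ell)$.

Now $P\subseteq1+\fr_n$. Since $P$ spans $R$, the homomorphism $p\mapsto p-1$ maps $P$ onto $\fr_n/\fr_n^2$. Let $\kappa(p)$ be the coefficient of $\pi^ns$. It vanishes on $P\cap(1+\ell R)$, as $\ell R\subseteq\fr_n^2$, and it satisfies (2). If $\kappa(p)\ne0$, the classes of $g$ and $p$ span $\fr_n/\fr_n^2$. Moreover
\[
[g,p]\equiv1+u\pi^{n+1}s\pmod{\fr_n^3}
\]
with $u\in\Z_\ell^\times$, and $\fr_n^3\subseteq\fr_{n+1}^2$. Taking $k=n+1$ and $k=n$ above proves (1).

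Let $n$ be even. The complement $\langle Z,s\rangle$ of $P$ fixes $\kappa$, so $\kappa$ extends to $\Gamma$. A unipotent element of $\Gamma$ lies in $P$. Write it as $1+x+ys$ with $x\in C$ and $y\in\pi^nC$. Taking traces gives $x\in\Z_\ell\pi$, and then
\[
0=(x+ys)^2=x^2+y\bar ys^2.
\]
So $y$ is zero or has odd $\pi$-adic valuation. Thus $y\in\pi^{n+1}C$, which proves (3).
\end{proof}

\section{Proof of the main theorems}\label{s:main}

We first split the adelic index into contributions of single primes. We then compare each contribution with the index of an algebra, and finally use the GRH to remove the one loss in this comparison.

\subsection{Preliminaries}
\subsubsection{Setting}
Let $h_K$ be the class number of $K$. Fix a finite place $w_0$ of $K$, of norm $q_0$. Choose $\ell_0\ge\max\{100,q_0\}$, depending only on $K$, with the following properties.
\begin{enumerate}
\item[(a)] No prime $\ell>\ell_0$ ramifies in $K$ or divides $h_K$.
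\item[(b)] No elliptic curve over an extension of $K$ of degree at most $144h_K$ has a rational point of prime order $\ell>\ell_0$ (cf.\ Theorem~\ref{thm:known}(3)).
\item[(c)] For all integers $|t|\le q_0+1$ and $0\le a\le12$, the resultant of $X^2-tX+q_0$ and $X^{144h_K}-q_0^{12ah_K}$ has absolute value at most $\ell_0$.
\end{enumerate}
Call $\ell$ \emph{exceptional} if $\ell>\ell_0$ and $\overline G_\ell\not\supseteq\SL_2(\F_\ell)$. Let $\nu$ be the number of exceptional primes, which is finite since $G$ is open.

Let $\ell$ be exceptional and $v\mid\ell$. The maximal unramified extension of $K_v$ has a unique extension of degree $12$, and $E$ is semistable over it. We may therefore choose a finite extension $L_v/K_v$ as in \S\ref{ss:inertia} which contains every quadratic extension of $K_v$. Let $I_v$ and $J_v$ be the inertia groups of $K_v$ and $L_v$, viewed in $G_K$. Then $J_v$ has index $12$ in $I_v$ and contains wild inertia, and $\chi(I_v)=\Z_\ell^\times$.

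By Lemma~\ref{lm:tame}, the projective image of $\overline G_\ell$ has an element of order greater than $5$. Dickson's classification \cite[\S2]{S2} then leaves three types of exceptional primes.
\begin{itemize}
\item \emph{Cartan primes.} The group $\overline G_\ell$ is irreducible and normalises a Cartan subgroup. Its intersection with that subgroup has index at most $2$, and contains an element with eigenvalue ratio other than $\pm1$.
\item \emph{Borel primes.} The group $\overline G_\ell$ is reducible, and the ratio of its diagonal characters has order greater than $2$.
\item \emph{Degenerate primes.} The group $\overline G_\ell$ is reducible, and this ratio has order at most $2$.
\end{itemize}
In each case $\overline G_\ell'$ is cyclic. Its order divides $\ell-1$ or $\ell+1$ for a Cartan prime, and divides $\ell$ otherwise. Call a degenerate prime $\ell$ \emph{linked} if it divides $|\overline G_p'|$ for some Cartan prime $p$.

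\subsubsection{Preliminary lemmas}
Put $S=G\cap\SL_2(\Zh)$. For $\ell$ exceptional, define
\[
S(\ell)=\{\gamma_\ell\mid\gamma\in S,\ \gamma_p=1\text{ for every exceptional }p>\ell\}.
\]
This is a normal subgroup of $G_\ell$, contained in $\SL_2(\Z_\ell)$.

We repeatedly use the following fact. For any set of primes, an element of a profinite group is the product of two of its $\Zh$-powers, one of order supported on that set and one of order prime to it.

\begin{lm}\label{lm:filt}
We have
\[
[\GL_2(\Zh):G]\ll\prod_{\ell\ \mathrm{exceptional}}[\SL_2(\Z_\ell):S(\ell)].
\]
\end{lm}

\begin{proof}
The index of $\det G$ in $\Zh^\times$ is at most $[K:\Q]$, so it suffices to bound $[\SL_2(\Zh):S]$. By Theorem~\ref{thm:known}(1), the non-exceptional primes above $\ell_0$ do not contribute. Filter $S$ by the exceptional primes, from the largest downwards. This expresses its index as the displayed product times the index of
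\[
S_0=\{(\gamma_p)_{p\le\ell_0}\mid\gamma\in S,\ \gamma_\ell=1\text{ for every exceptional }\ell\}
\]
in $\prod_{p\le\ell_0}\SL_2(\Z_p)$.

Let $G_0$ be the projection of $G$ to the primes $p\le\ell_0$. Its elements congruent to $1$ modulo all these primes form a pronilpotent subgroup of bounded index, which is the product of its projections. So $G_0$ has bounded index by Theorem~\ref{thm:known}(2). Hence $G_0$ is one of finitely many open subgroups depending only on $K$, and $G_0''$ has bounded index in $\prod_{p\le\ell_0}\SL_2(\Z_p)$.

For $\ell$ exceptional, $G_\ell''$ is pro-$\ell$, while $G_0$ has order prime to $\ell$. Given $\gamma\in G''$, its part of order prime to the exceptional primes is thus trivial at those primes, and has the same image in $G_0$. So $G_0''\subseteq S_0$.
\end{proof}

\begin{lm}\label{lm:supply}
For $\ell$ exceptional, $S(\ell)$ contains the following elements:
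\begin{enumerate}
\item[(1)] every element of determinant one in the normal subgroup of $G_\ell$ generated by the groups $\rho_\ell(J_v)$ with $v\mid\ell$;
\item[(2)] $[x^2,y^2]$ for all $x,y\in G_\ell$;
\item[(3)] $[x,y]$ for all $x,y\in G_\ell$, if $\ell$ is degenerate and not linked.
\end{enumerate}
\end{lm}

\begin{proof}
Consider the elements of $G$ which are trivial at all primes $p>\ell$ and have determinant one at all $p\ne\ell$. They form a normal subgroup. For (1), it suffices to show that its projection to $G_\ell$ contains $\rho_\ell(J_v)$.

Let $\sigma\in J_v$, and let $\sigma_1$ be its part of order supported on the primes at most $\ell$. No larger prime divides the order of $\GL_2(\Z_\ell)$, so $\rho_\ell(\sigma_1)=\rho_\ell(\sigma)$. For $p\ne\ell$, the group $\rho_p(J_v)$ is unipotent by Theorem~\ref{thm:ST}(1). Hence $\rho_p(\sigma_1)$ has determinant one, and is trivial if $p>\ell$. This proves (1).

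For (2) and (3), lift $x,y$ to $G$ and form the same commutator $\gamma\in S$. Its component at $\ell$ generates a pro-$\ell$ group. Its component at any other exceptional prime $p$ has order prime to $\ell$. Indeed, in case (2) it is unipotent modulo $p$, and in case (3) it reduces into $\overline G_p'$. So the $\ell$-part of $\gamma$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
The main step is the following comparison.

\begin{prop}\label{prop:local}
For each exceptional $\ell$ there is an extension $F_\ell/K$ of degree at most $72h_K$ such that the index
\[
A_\ell=\bigl[M_2(\Z_\ell):\Z_\ell[\rho_\ell(G_{F_\ell})]\bigr]
\]
has the following properties.
\begin{enumerate}
\item[(1)] We have $A_\ell\ge\ell$, and $A_\ell\ge\ell^2$ if $\ell$ is Cartan or degenerate.
\item[(2)] If $\ell$ is not a linked prime, then $[\SL_2(\Z_\ell):S(\ell)]\le150A_\ell$.
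\item[(3)] If $\ell$ is linked, then $[\SL_2(\Z_\ell):S(\ell)]\le\ell A_\ell$, and $G_\ell\cap\SL_2(\Z_\ell)$ has index at most $A_\ell$ in $\SL_2(\Z_\ell)$.
\end{enumerate}
\end{prop}

We prove this for the three types in turn.

\subsubsection{Cartan primes}
Let $\Gamma\subseteq G_\ell$ be the inverse image of the Cartan subgroup, and let $F_\ell$ be its fixed field. Apply Proposition~\ref{prop:unr} and keep its notation, so that $A_\ell=\ell^m$ with $m\ge2$. By Lemma~\ref{lm:supply}(2), we have $U(\fa)\subseteq S(\ell)$. Since $\psi$ is trivial on $U(\fa)$, it follows that
\begin{equation}\label{eq:T}
[\SL_2(\Z_\ell):S(\ell)]\le\frac{\ell^{2m}}{|T|},\qquad\text{where }T=\psi(S(\ell)\cap\Gamma).
\end{equation}
Fix $v\mid\ell$. By the choice of $L_v$, the ring $R$ contains $\rho_\ell(G_{L_v})$.

Suppose that $C=\Z_{\ell^2}$. The norm of $\psi$ is $\chi$, which is non-trivial modulo $\ell$ on $J_v$. So $\psi|_{J_v}\notin\{1,\chi\}$. By Proposition~\ref{prop:flat}(3), the elements of norm one in $\psi(J_v)$ number at least $\ell^{m-1}(\ell+1)/12$. We claim that they all lie in $T$.

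Let $\sigma\in J_v$ with $\chi(\sigma)\equiv1\pmod{\ell^m}$. Choose $\tau$ in wild inertia such that $\chi(\tau)$ generates $1+\ell\Z_\ell$. Then $\chi(\sigma\tau^k)=1$ for some $k\in\ell^{m-1}\Z_\ell$. The Sylow $\ell$-subgroup of $(C/\ell^m)^\times$ has exponent $\ell^{m-1}$, so $\psi(\tau^k)=1$. The claim follows from Lemma~\ref{lm:supply}(1).

Suppose next that $C=\Z_\ell\times\Z_\ell$, and write $\psi=(\psi_1,\psi_2)$. As $\overline G_\ell$ is irreducible, there is $t\in G_\ell\smallsetminus\Gamma$. Conjugation by $t$ preserves $R$ and $\fa$. It acts non-trivially on $C/\ell$, so it interchanges $\psi_1$ and $\psi_2$. For $\sigma\in J_v$, Lemma~\ref{lm:supply}(1) gives $[\rho_\ell(\sigma),t]\in S(\ell)\cap\Gamma$, and
\[
\psi_1([\rho_\ell(\sigma),t])=\psi_1(\sigma)/\psi_2(\sigma).
\]
By Proposition~\ref{prop:flat}(2), the character $\psi_1/\psi_2$ equals $\chi$ or $\chi^{-1}$ on $J_v$. Hence $|T|\ge\ell^{m-1}(\ell-1)/12$.

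In both cases, \eqref{eq:T} gives the required bound.

\begin{remark}\label{rmk:ns}
In the non-split case, $U(\fa)$ and $\rho_\ell(\tau)^{\ell^{m-1}}$ generate $1+\fa$. So $\Gamma$ has index at most $12$ in $R^\times$, which is the full inverse image of a non-split Cartan subgroup modulo $\ell^{m/2}$. This is an analogue over $K$, for large $\ell$, of the classification in \cite{Fu,BFL}.
\end{remark}

\subsubsection{Borel primes}
Apply Proposition~\ref{prop:unr} to $\Gamma=G_\ell$. Again $\psi=(\psi_1,\psi_2)$, and \eqref{eq:T} holds. By Proposition~\ref{prop:flat}, for each $v\mid\ell$ we may choose an integer $0\le a_v\le12$ with $\psi_1^{12}=\chi^{a_v}$ on $J_v$. If $m\ge2$, we take $a_v\in\{0,12\}$.

Suppose that $a_v\ne a_{v'}$ for two places above $\ell$. For any twelfth power $x\in\Z_\ell^\times$, choose $\sigma\in J_v$ and $\sigma'\in J_{v'}$ with $\chi(\sigma)=\chi(\sigma')=x$. Then $\rho_\ell(\sigma\sigma'^{-1})\in S(\ell)$ by Lemma~\ref{lm:supply}(1), and
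\[
\psi_1(\sigma\sigma'^{-1})^{12}=x^{a_v-a_{v'}}.
\]
As $(\Z/\ell^m)^\times$ is cyclic, we get $|T|\ge\ell^{m-1}(\ell-1)/144$. By \eqref{eq:T}, the proposition holds with $F_\ell=K$.

Suppose now that all the $a_v$ equal $a$, and consider the characters modulo $\ell$. The character $\psi_1^{144}\chi^{-12a}$ is unramified above $\ell$, because $[I_v:J_v]=12$. It is unramified at the other finite places by Theorem~\ref{thm:ST}(1), and at the infinite places because it is a square. Hence
\begin{equation}\label{eq:CFT}
\psi_1^{144h_K}\equiv\chi^{12ah_K}\pmod\ell.
\end{equation}
Evaluate this at a Frobenius element at $w_0$, with characteristic polynomial $X^2-tX+q_0$. We find that $\ell$ divides the resultant in (c), which must therefore vanish. So this polynomial has a complex root of absolute value $q_0^{a/12}$. Theorem~\ref{thm:ST}(2) now gives $a\in\{0,6,12\}$.

If $a=0$ or $a=12$, one of the diagonal characters of $E[\ell]$ has order dividing $144h_K$. Then $E$ or an $\ell$-isogenous curve contradicts (b). So $a=6$, and consequently $m=1$. By \eqref{eq:CFT}, the ratio $\psi_1/\psi_2=\psi_1^2/\chi$ has order dividing $72h_K$. Let $F_\ell$ be the field which it cuts out. Modulo $\ell$, the group $G_{F_\ell}$ acts by triangular matrices with equal diagonal entries. So $A_\ell\ge\ell^2$, while \eqref{eq:T} gives $[\SL_2(\Z_\ell):S(\ell)]\le\ell^2$.

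\subsubsection{Degenerate primes}
Choose a basis $e_1,e_2$ in which $G_\ell\subset\cI^\times$, and fix $v\mid\ell$. On $I_v$, every character with values in $\F_\ell^\times$ is a power of $\chi$. The diagonal characters have product $\chi$, so their ratio $\epsilon$ is an odd power of $\chi$ there. In particular it is non-trivial. Choose $s\in\rho_\ell(I_v)$ of finite order prime to $\ell$ with $\epsilon(s)=-1$.

The projective image of $\overline G_\ell$ has order dividing $2\ell$. By Lemma~\ref{lm:tame}, wild inertia at $v$ acts non-trivially on $E[\ell]$. The same holds for the isogenous curve with Tate module $\Z_\ell e_1+\ell\Z_\ell e_2$. In other words, $b$ and $c$ are both non-trivial on the image of wild inertia. So this image contains an element $g_0$ with $b(g_0)c(g_0)\ne0$.

Apply Proposition~\ref{prop:ram} to $\Gamma=G_\ell$. Let $F_\ell$ be the quadratic extension cut out by $\epsilon$, so that $A_\ell=\ell^{n+1}\ge\ell^2$. The element $g=[s,g_0]$ has determinant one and lies in the image of wild inertia. Hence $g\in S(\ell)$ by Lemma~\ref{lm:supply}(1). As $S(\ell)$ is normal in $G_\ell$, Proposition~\ref{prop:ram}(1) gives
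\[
[\SL_2(\Z_\ell):S(\ell)]\le\ell A_\ell.
\]

Suppose that $n$ is odd. For $p\in P$ with $\kappa(p)\ne0$, we have $\kappa([s,p])=-2\kappa(p)\ne0$. So $g$ and $[s,p]$ generate a subgroup of $G_\ell\cap\SL_2(\Z_\ell)$ of index at most $A_\ell$ in $\SL_2(\Z_\ell)$. If $\ell$ is not linked, this subgroup lies in $S(\ell)$ by Lemma~\ref{lm:supply}(3).

Suppose that $n$ is even. By Proposition~\ref{prop:ram}(3) and Theorem~\ref{thm:ST}(1), $\kappa$ defines a character of $G_K$ of order $\ell$, unramified outside $\ell$. As $\ell\nmid h_K$, it ramifies at some $v'\mid\ell$. Choose $\sigma$ in wild inertia at $v'$ with $\kappa(\sigma)\ne0$.

The curve $E$ has good reduction over $L_{v'}$. Otherwise $\epsilon$ would equal $\chi^{\pm1}$ on $J_{v'}$, and so have order greater than $2$. Let $\tau$ be as in Lemma~\ref{lm:Fontaine}, so that $\kappa(\tau)=0$. Choose $k\in\Z_\ell$ with $\chi(\sigma\tau^k)=1$. Then $p=\rho_\ell(\sigma\tau^k)$ lies in $S(\ell)$ and has $\kappa(p)\ne0$. Proposition~\ref{prop:ram}(1) gives $[\SL_2(\Z_\ell):S(\ell)]\le A_\ell$.

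This completes the proof of Proposition~\ref{prop:local}.\qed

\subsubsection{Conclusion of the proof}
Let $A$ be the product of the $A_\ell$ over the exceptional primes, and let $F$ be the compositum of $K$ and the $F_\ell$. Then $[F:K]\le(72h_K)^\nu$. Apply Proposition~\ref{prop:lattice} to the lattice with component $\Z_\ell[\rho_\ell(G_{F_\ell})]$ at each exceptional $\ell$, and $M_2(\Z_\ell)$ elsewhere. Together with Proposition~\ref{prop:local}(1), this gives
\[
\nu!\le A\le c_1^{\nu+1}H^2,
\]
where $c_1$ depends only on $K$. Therefore
\begin{equation}\label{eq:A}
\nu\ll\frac{\log H}{\log\log H},\qquad A\ll H^{2+O(1/\log\log H)}.
\end{equation}

For $\ell>\ell_0$ we have $\det G_\ell=\Z_\ell^\times$. So the index of $G_\ell$ is $1$ if $\ell$ is not exceptional, and at most $150A_\ell$ if it is. The primes $\ell\le\ell_0$ contribute a bounded factor by Theorem~\ref{thm:known}(2). Part (1) of Theorem~\ref{thmA} now follows from \eqref{eq:A}.

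Let $Q$ be the product of the linked primes. Lemma~\ref{lm:filt} and Proposition~\ref{prop:local} give
\begin{equation}\label{eq:adelic}
[\GL_2(\Zh):G]\ll150^\nu AQ.
\end{equation}
By definition, $Q$ divides the product of the orders $|\overline G_p'|$ over the Cartan primes $p$. So Proposition~\ref{prop:local}(1) yields the two bounds
\[
Q\le\prod_{p\ \mathrm{Cartan}}(p+1)\le2^\nu\prod_{p\ \mathrm{Cartan}}A_p^{1/2},
\qquad
Q\le\prod_{\ell\ \mathrm{degenerate}}A_\ell^{1/2}.
\]
The two sets of primes are disjoint. Multiplying the bounds, we get $Q^2\le2^\nu A^{1/2}$. Hence
\[
[\GL_2(\Zh):G]\ll300^\nu A^{5/4},
\]
and \eqref{eq:A} proves part (2).\qed

\subsection{Proof of Theorem~\ref{thmB}}
By \eqref{eq:A} and \eqref{eq:adelic}, it suffices to show that there are no degenerate primes once $\ell_0$ is large enough in terms of $K$.

Let $\ell$ be degenerate, and put $\ell^*=(-1)^{(\ell-1)/2}\ell$. Since $\ell$ is unramified in $\widetilde K$, the fields $\widetilde K$ and $\Q(\sqrt{\ell^*})$ are linearly disjoint. The discriminant $\Delta$ of their compositum satisfies $\log|\Delta|\ll\log\ell$. Under the GRH, each conjugacy class of its Galois group is the Frobenius class of an unramified prime of size $O((\log|\Delta|)^3)$ \cite{LO}. So there is a prime $q\ll(\log\ell)^3$ which splits completely in $\widetilde K$, and for which $-q$ is not a square modulo $\ell$.

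Let $X^2-tX+q$ be the characteristic polynomial of a Frobenius element at a place of $K$ above $q$. By Theorem~\ref{thm:ST}(2), we have $|t|\le q+1$. Its roots modulo $\ell$ lie in $\F_\ell$ and have ratio $\pm1$. The ratio $-1$ would make $-q$ a square modulo $\ell$. So the roots coincide, and $\ell$ divides $t^2-4q$. This integer is non-zero, since $q$ is prime. Therefore
\[
\ell\le|t^2-4q|\ll(\log\ell)^6,
\]
which bounds $\ell$ in terms of $K$.\qed

\end{document}
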